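\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\bR}{\mathbb R}
\newcommand{\bN}{\mathbb N}
\newcommand{\uAA}{\underline{\mathfrak A}}
\newcommand{\uBB}{\underline{\mathfrak B}}
\newcommand{\Ab}{\uAA^\bullet}
\newcommand{\pb}{\pi_0^\bullet}
\newcommand{\ua}{\underline\alpha}
\newcommand{\ur}{\underline\rho}
\newcommand{\uA}{\underline A}
\newcommand{\uC}{\underline C}
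\newcommand{\br}{\boldsymbol\rho}
\newcommand{\bp}{\boldsymbol\phi}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ulim}{\lim\nolimits_{\cU}}
\newcommand{\sn}[1]{\|#1\|_{\#}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lim}{Lim}

\begin{document}

\title{Asymptotic morphisms for arbitrary scaling limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Conti and Morsella described the morphisms of a scaling limit of a local net by pairs of asymptotic morphisms of the net. They assumed that the scaling limit is convergent and that the two quasi-local algebras are isomorphic. We show that the first hypothesis is superfluous, and we remove the second by letting a single asymptotic morphism act on scale dependent observables. The DHR category of any Haag dual scaling limit is then equivalent, as a tensor category, to a category of families of inner automorphisms of the underlying net, composed scale by scale. If the scaling limit Hilbert space is separable, these families can be taken to be asymptotic morphisms in the original sense of Connes and Higson, and every locally normal, properly supported morphism is the limit of an asymptotic morphism. For split nets of type III factors, inner automorphisms suffice for all such morphisms. A tower of free fields shows that separability cannot be dropped from the statement about all morphisms.
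\end{abstract}

\section{Introduction}

In algebraic Quantum Field Theory a model is specified by its net $O\mapsto\cA(O)$ of local observables, and both its charges and its short distance behaviour are derived from this net. The analysis of Doplicher, Haag and Roberts (DHR) organizes the localizable charges into a tensor category of endomorphisms, from which the gauge group is recovered~\cite{DHR,DR}. The scaling algebra of Buchholz and Verch~\cite{BV} produces nets $\cA_0$, one for each scaling limit state, which describe the theory at arbitrarily small scales. A scaling limit may carry charges that do not come from charges of $\cA$. These are the confined charges~\cite{Bu,DMV}, and one would like to describe them, together with their composition law, in terms of $\cA$ itself.

\medskip
Doplicher suggested that the asymptotic morphisms of Connes and Higson~\cite{CH} might serve this purpose, and the idea was carried out by Conti and Morsella~\cite{CM}. Their main result~\cite[Thm.~5.6, Cor.~5.10]{CM} is a bijection between the unitary equivalence classes of properly supported morphisms of $\cA_0$ and classes of pairs of asymptotic morphisms of $\cA$. It has two hypotheses: $\cA$ must have a convergent scaling limit in the sense of~\cite{BDM}, and there must be a properly supported isomorphism between the quasi-local algebras $\cA$ and $\cA_0$. They asked whether convergence can be dropped~\cite[Sec.~4]{CM}, what becomes of their scale by scale description of preserved sectors when the sector is not preserved~\cite[Sec.~8]{CM}, and whether asymptotic morphisms admit a tensor product~\cite[Sec.~10]{CM}. In the sequel~\cite{CM2} they found that the second hypothesis fails in the Schwinger model, the standard example of confinement. Their asymptotic morphisms are also weaker than those of~\cite{CH}, being asymptotically multiplicative only on the vacuum vector and having no continuity in the scale $\la$. An earlier description, by Morsella's asymptotic charge transfer chains~\cite{Mo}, gives an equivalence of C*-categories but involves two successive limits.

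\medskip
Here we answer the three questions. In Section~\ref{sec:lift} we show that every local operator of every scaling limit lifts to a function of $\la$, which can be taken norm continuous if the scaling limit Hilbert space $\cH_0$ is separable. It follows in Section~\ref{sec:pairs} that the theorem of~\cite{CM} holds without convergence. The isomorphism, on the other hand, is necessary for that formulation.

To dispense with it, in Section~\ref{sec:uniform} we let a family of maps $\rho_\la:\cA\to\cA$ act on scale dependent observables by $A_\la\mapsto\rho_\la(A_\la)$. This is the action found for preserved sectors in~\cite[Prop.~7.1]{CM}, and we take it as a definition. The resulting \emph{uniform} asymptotic morphisms can be composed at each scale. If $\cH_0$ is separable, their limits are exactly the locally normal, properly supported morphisms of $\cA_0$ (Theorem~\ref{thm:sep}).

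For superselection sectors much more is true, with no separability assumption. We prove in Section~\ref{sec:sectors} that every DHR morphism of a Haag dual scaling limit, confined or not, is the limit of a family of \emph{inner automorphisms} of $\cA$, and that this gives an equivalence of tensor categories (Theorem~\ref{thm:inner} and Corollary~\ref{cor:DHR}). For separable $\cH_0$ the family can be chosen norm continuous, so that it is an asymptotic morphism in the literal sense of~\cite{CH}. In Section~\ref{sec:split} we obtain inner automorphisms for \emph{all} properly supported morphisms when both nets are split nets of type III factors, which covers the setting in which~\cite{CM} constructs its isomorphism (Theorem~\ref{thm:split}). Finally, Section~\ref{sec:example} shows that Theorem~\ref{thm:sep} is false without separability, even for automorphisms that preserve every local algebra and the vacuum.

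Several of the tools are borrowed. Diagonal arguments along an ultrafilter are standard for ultraproducts, and the algebra of Lemma~\ref{lem:E} is analogous to the equicontinuous part of an ultraproduct, see~\cite{MT,Ar}. The lifting proof modifies that of~\cite[Thm.~4.8]{CM}. Charge transfer chains go back to~\cite{DHR}, and cutting them off in $\la$ is close to the filters of~\cite[Sec.~8]{CM}. Lemma~\ref{lem:dilation} is a nested version of Stinespring's dilation inside a properly infinite algebra, for which see~\cite{Lo}.

\section{Lifting operators from an arbitrary scaling limit}\label{sec:lift}

Let $O\mapsto\cA(O)$ be a local net of von Neumann algebras on a Hilbert space $\cH$, indexed by the open double cones of $\bR^d$, $d\ge2$. We assume covariance under translations $\alpha_x=\Ad\mathcal T(x)$, where $\mathcal T$ is strongly continuous, satisfies the spectrum condition and fixes a cyclic unit vector $\Om$. For any net, the subscript ``loc'' denotes the union of the local algebras, and the symbol without argument denotes its norm closure. We write $O\Subset\hat O$ for $\bar O\subset\hat O$.

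Morphisms are unital $*$-homomorphisms. A morphism is \emph{properly supported} if it maps local operators to local operators. By Baire's theorem it then maps each local algebra into a single local algebra. For an isomorphism the same is required of the inverse.

Let $\uBB(O)$ be the C*-algebra of bounded functions $\la\in\bR_+\mapsto A_\la\in\cA(\la O)$, and put $\ua_x(A)_\la=\alpha_{\la x}(A_\la)$. The scaling algebra $\uAA(O)$ consists of those $A\in\uBB(O)$ for which $x\mapsto\ua_x(A)$ is norm continuous. We fix an arbitrary scaling limit state $\uA\mapsto\lim_\kappa\langle\Om,\uA_{\la_\kappa}\Om\rangle$, $\la_\kappa\to0$, with GNS triple $(\pi_0,\cH_0,\Om_0)$, and set $\cA_0(O)=\pi_0(\uAA(O))''$. This is again a local, covariant net with spectrum condition~\cite{BV}.

For a wedge $W$, let $\uAA(W)$ be generated by the $\uAA(O)$ with $O\Subset W$. By the Reeh--Schlieder argument, $\Om_0$ is cyclic for $\pi_0(\uAA(W))$, hence separating for every $\cA_0(O)$. We put $\sn B=\|B\Om\|+\|B^*\Om\|$ on $B(\cH)$, and use the same notation, with $\Om_0$, on $B(\cH_0)$. On bounded subsets of $\cA_0(O)$ this norm induces the strong* topology.

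All bounded scalar functions belong to $\uAA$. Hence the subsets of $\bR_+$ which eventually contain $\la_\kappa$ form an ultrafilter $\cU$, and $\cU$ contains every interval $(0,\eps)$. We write $\ulim$ for the limit along $\cU$, and ``almost all $\la$'' refers to $\cU$.

\begin{Lemma}\label{lem:diag}
Given $S_1,S_2,\ldots\in\cU$, there is a function $n:\bR_+\to\bN$ such that $\ulim n(\la)=\infty$ and, for almost all $\la$, one has $n(\la)\le1/\la$ and $\la\in S_1\cap\dots\cap S_{n(\la)}$.
\end{Lemma}

\begin{proof}
Let $n(\la)$ be the largest $n\le1/\la$ with $\la\in S_1\cap\dots\cap S_n$, or $1$ if there is none. Then $n(\la)\ge m$ on $S_1\cap\dots\cap S_m\cap(0,1/m]$.
\end{proof}

Let $\hat\cH$ be the ultrapower of $\cH$ along $\cU$. The bounded functions $\bR_+\to B(\cH)$ act on it by a representation $\Pi$. We identify $\Om_0$ with the class of the constant function $\Om$, and $\cH_0$ with the closure of $\Pi(\uAA)\Om_0$. With $P$ the projection onto $\cH_0$, put
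\[
E(B)=P\,\Pi(B)|_{\cH_0}.
\]
Fix a $\delta$-sequence $(h_\nu)$ of non-negative smooth functions whose supports shrink to $0$. For $A\in\uBB(O)$ and $O\Subset\hat O$, the function $(\ua_{h_\nu}A)_\la=\int h_\nu(x)\alpha_{\la x}(A_\la)\,dx$ lies in $\uAA(\hat O)$ for large $\nu$.

Following~\cite{DMV,CM}, $\Ab(O)$ is the set of $A\in\uBB(O)$ with the following property: for all $\hat O\Supset O$ and $\eps>0$ there are $\uA,\uA'\in\uAA(\hat O)$ such that
$\ulim\big(\|(A_\la-\uA_\la)\Om\|+\|(A^*_\la-\uA'_\la)\Om\|\big)<\eps$.

\begin{Lemma}\label{lem:E}
Let $A\in\uBB(O)$. Then $E(A)\in\cA_0(\hat O)$ for all $\hat O\Supset O$, and the following are equivalent:
\begin{enumerate}
\item[(a)] $A\in\Ab(O)$;
\item[(b)] $\Pi(A)\Om_0$ and $\Pi(A^*)\Om_0$ belong to $\cH_0$;
\item[(c)] $\lim_\nu\ulim\sn{(\ua_{h_\nu}A)_\la-A_\la}=0$;
\item[(d)] $\Pi(A)$ commutes with $P$.
\end{enumerate}
\end{Lemma}

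\begin{proof}
Let $T_\nu$ be the image under $\Pi$ of $\la\mapsto\int h_\nu(x)\mathcal T(\la x)\,dx$, so that $\Pi(\ua_{h_\nu}A)\Om_0=T_\nu\Pi(A)\Om_0$. By the norm continuity of translations on $\uAA$, the contractions $T_\nu$ and $T_\nu^*$ tend strongly to $1$ on $\cH_0$. This gives (b)$\Rightarrow$(c). The implications (c)$\Rightarrow$(a)$\Rightarrow$(b) and (d)$\Rightarrow$(b) are clear.

Take a wedge $W$ spacelike to $\hat O$, and $\uC\in\uAA(W)$. If (b) holds, then $\Pi(A)\Pi(\uC)\Om_0=\Pi(\uC)\Pi(A)\Om_0\in\cH_0$, and likewise for $A^*$. By cyclicity (d) follows. For arbitrary $A\in\uBB(O)$, $\xi\in\cH_0$ and large $\nu$,
\[
\langle\xi,\pi_0(\ua_{h_\nu}A)\pi_0(\uC)\Om_0\rangle
=\langle T_\nu^*\pi_0(\uC)^*\xi,\Pi(A)\Om_0\rangle
\longrightarrow\langle\xi,E(A)\pi_0(\uC)\Om_0\rangle .
\]
Thus $E(A)$ is the weak limit of a bounded sequence in $\cA_0(\hat O)$.
\end{proof}

By (d), $\Ab(O)$ is a C*-algebra and $E$ restricts to a morphism $\pb:\Ab\to\cA_0$. This is the extension of $\pi_0$ constructed in~\cite[Thm.~4.6]{CM}. Membership of $A\in\uBB(O)$ in $\Ab(O)$, and the value $\pb(A)$, depend only on the values of $A$ on a set in $\cU$. We shall often use the following consequence of (b) and of the separating property: for $A\in\uBB(O)$ and $X\in\cA_{0,\loc}$,
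\begin{equation}\label{eq:R}
\Pi(A)\Om_0=X\Om_0,\quad \Pi(A^*)\Om_0=X^*\Om_0
\quad\Longrightarrow\quad A\in\Ab(O),\quad\pb(A)=X .
\end{equation}
In this situation we call $A$ a \emph{lift} of $X$.

For $A,B\in\Ab$ we write $A\approx B$ if $\pb(A)=\pb(B)$, that is, if $\ulim\|(A_\la-B_\la)\uC_\la\Om\|=0$ for all $\uC\in\uAA$. For $A,B\in\Ab_\loc$ it suffices to take $\uC=1$.

\begin{Theorem}\label{thm:lift}
For every net and every scaling limit state, each $X\in\cA_0(O)$ has a lift $A\in\Ab(O)$ with $\|A\|\le\|X\|$. In particular $\pb(\Ab_\loc)=\cA_{0,\loc}$ and $\pb(\Ab)=\cA_0$.
\end{Theorem}

\begin{proof}
By Kaplansky's density theorem there are $\uA^n\in\uAA(O)$ with $\|\uA^n\|\le\|X\|$ and $\sn{\pi_0(\uA^n)-X}<2^{-n}$. The sets
\[
S_n=\{\la:\sn{\uA^{n+1}_\la-\uA^n_\la}<2^{1-n}\}
\]
belong to $\cU$. With $n(\la)$ as in Lemma~\ref{lem:diag}, put $A_\la=\uA^{n(\la)}_\la$. Telescoping gives $\ulim\sn{A_\la-\uA^m_\la}\le2^{2-m}$ for every $m$, so~\eqref{eq:R} applies. The last assertion holds because the range of a morphism is closed.
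\end{proof}

The ultrafilter $\cU$ need not contain a sequence, so continuous lifts require a further argument.

\begin{Theorem}\label{thm:cont}
If $\cH_0$ is separable and $O\Subset\hat O$, every $X\in\cA_0(O)$ has a lift in $\Ab(\hat O)$ which is a norm continuous function of $\la\in\bR_+$.
\end{Theorem}

\begin{proof}
Assume $\|X\|\le1$, and let $A\in\Ab(O)$ be a lift with $\|A\|\le1$. Let $\mathfrak C$ be the space of norm continuous functions in $\Ab_\loc$, and $\cK\subset\cH_0$ the closure of $\Pi(\mathfrak C)\Om_0$. Choose $C^j\in\mathfrak C$, $j\in\bN$, with $\Pi(C^j)\Om_0$ dense in $\cK$. For $B$ in the unit ball of $\cA$, enumerate as $f_i(\la,B)$ the countably many functions
\[
\langle C^j_\la\Om,B\Om\rangle,\qquad\|B\Om\|,\qquad
\Big\|\int h_\nu(x)\alpha_{\la x}(B)\,dx-B\Big\|_{\#}.
\]
Each is continuous in $\la$, uniformly in $B$; for the last ones use the $L^1$-continuity of $\la\mapsto\la^{-d}h_\nu(\cdot/\la)$. The same is therefore true of
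\[
F(\la,B)=\sum_i2^{-i}\min\{1,|f_i(\la,B)-c_i|\},\qquad c_i=\ulim f_i(\la,A_\la),
\]
and $\ulim F(\la,A_\la)=0$.

Fix $O\Subset O_1\Subset\hat O$. For each $\mu>0$, let $B^\mu$ minimize $F(\mu,\cdot)$ on the unit ball of $\cA(\mu O_1)$ up to an error $\mu$. Choose an open interval $I_\mu\subset(\mu/2,2\mu)$ around $\mu$ such that, for $\la\in I_\mu$, we have $\la O\subset\mu O_1\subset\la\hat O$ and $|F(\la,\cdot)-F(\mu,\cdot)|\le\mu$. Then
\begin{equation}\label{eq:F}
F(\la,B^\mu)\le F(\mu,A_\la)+2\mu\le F(\la,A_\la)+6\la,\qquad\la\in I_\mu .
\end{equation}
Subdivide $\bR_+$ into a locally finite family of intervals $[t_l,t_{l+1}]\subset I_{\mu_l}$, $l\in\mathbb Z$. Either the even or the odd intervals have their union in $\cU$. For $l$ of that parity choose continuous functions $g_l:\bR_+\to[0,1]$, equal to $1$ on $[t_l,t_{l+1}]$, whose supports are disjoint, locally finite and contained in $I_{\mu_l}$. The function $C_\la=\sum_lg_l(\la)B^{\mu_l}$ is norm continuous and lies in $\uBB(\hat O)$. By~\eqref{eq:F}, $\ulim f_i(\la,C_\la)=c_i$ for all $i$.

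Lemma~\ref{lem:E}(c) now gives $C\in\mathfrak C$. Thus $\Pi(C)\Om_0$ lies in $\cK$ and has the same scalar products with $\cK$ as $X\Om_0$, so it is the projection of $X\Om_0$ onto $\cK$. The two vectors have the same norm, hence coincide, and $\pb(C)=X$.
\end{proof}

\section{Pairs of asymptotic morphisms without convergence}\label{sec:pairs}

We recall the notions of~\cite[Sec.~5]{CM} in an equivalent short form. Given maps $\rho_\la:\cA\to\cA$, let $\rho^\bullet(A)$ be the function $\la\mapsto\rho_\la(A)$. The family is a \emph{tame asymptotic morphism} if $\rho^\bullet$ is a norm continuous map $\cA\to\Ab$ and $\br=\pb\rho^\bullet$ is a properly supported morphism. A tame $(\phi_\la)$ is an \emph{asymptotic isomorphism} if $\phi^\bullet$ is injective and $\phi^\bullet(\cA_\loc)=s(\cA_{0,\loc})$ for some continuous section $s$ of $\pb$.

In the latter case $\phi^\bullet=s\bp$, first on $\cA_\loc$ and then everywhere by continuity. Hence $\bp$ is a properly supported isomorphism, and one defines
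\[
\Psi\big((\rho_\la),(\phi_\la)\big)=\br\bp^{-1}.
\]
Two pairs $((\rho_\la),(\phi_\la))$ and $((\sigma_\la),(\psi_\la))$ are \emph{asymptotically equivalent} if there is $U\in\Ab$ with $U^*U\approx UU^*\approx1$ and $U\rho^\bullet(\bp^{-1}\boldsymbol\psi(A))U^*\approx\sigma^\bullet(A)$ for all $A\in\cA$.\footnote{In~\cite{CM} this condition is written on the vector $\Om$ alone and is used as an equality of limit morphisms. We test it on all vectors $\uC_\la\Om$, because $\Om_0$ need not be separating for the quasi-local algebra.}

\begin{Theorem}\label{thm:pairs}
For any net and any scaling limit state, the following are equivalent:
\begin{enumerate}
\item[(a)] there is a properly supported isomorphism $\cA\to\cA_0$;
\item[(b)] $\Psi$ induces a bijection between the asymptotic equivalence classes of pairs and the unitary equivalence classes of properly supported morphisms of $\cA_0$.
\end{enumerate}
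\end{Theorem}

\begin{proof}
If (b) holds there is at least one pair, and its second member gives (a). For the converse we argue as in~\cite{CM}, using Theorem~\ref{thm:lift}. Since $\pb$ is onto $\cA_0$, it has a continuous section $s$ by the Bartle--Graves theorem. Let $\bp$ be as in (a) and let $\rho_0$ be properly supported. Then $\rho^\bullet=s\rho_0\bp$ and $\phi^\bullet=s\bp$ define a pair with image $\rho_0$. Moreover, two pairs are equivalent through $U$ exactly when $\pb(U)$ is a unitary intertwining their images, and every unitary of $\cA_0$ is of the form $\pb(U)$.
\end{proof}

The next observation shows that the separability assumed below is weaker than (a).

\begin{Proposition}\label{prop:isosep}
If $\cH$ is separable and there is a properly supported isomorphism $\bp:\cA\to\cA_0$, then $\cH_0$ is separable.
\end{Proposition}

\begin{proof}
Let $\bp^{-1}(\cA_0(O))\subset\cA(O_1)$, and let $X_i\nearrow X$ in $\cA_0(O)$. The supremum $Y\in\cA(O_1)$ of the $\bp^{-1}(X_i)$ satisfies $Y\le\bp^{-1}(X)$. Also $\bp(Y)\ge X_i$ for all $i$, so $Y=\bp^{-1}(X)$. Thus $\bp^{-1}$ is a faithful normal representation of $\cA_0(O)$ on $\cH$, and $\cA_0(O)\Om_0$ is separable. Countably many such spaces span $\cH_0$.
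\end{proof}

\section{Uniform asymptotic morphisms}\label{sec:uniform}

The isomorphism in Theorem~\ref{thm:pairs} serves to turn a fixed observable into a scale dependent one. We avoid it by acting on scale dependent observables from the start. Given maps $\rho_\la:\cA\to\cA$ and a function $A$ with values in $\cA$, we put
\[
\ur(A)_\la=\rho_\la(A_\la).
\]

\begin{Definition}\label{def:uniform}
The family $(\rho_\la)_{\la>0}$ is a \emph{uniform asymptotic morphism} if:
\begin{enumerate}
\item[(i)] for each $O$ there is $\tilde O$ with $\ur(\Ab(O))\subset\Ab(\tilde O)$;
\item[(ii)] $A\approx B$ implies $\ur(A)\approx\ur(B)$, for $A,B\in\Ab_\loc$;
\item[(iii)] $\ur(1)\approx1$ and, for $A,B\in\Ab_\loc$ and $z\in\mathbb C$,
\[
\ur(A^*)\approx\ur(A)^*,\quad\ur(A+zB)\approx\ur(A)+z\ur(B),\quad\ur(AB)\approx\ur(A)\ur(B).
\]
\end{enumerate}
It is \emph{exact} if each $\rho_\la$ is a morphism of $\cA$, and \emph{inner} if each $\rho_\la$ is an inner automorphism.
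\end{Definition}

By Lemma~\ref{lem:E}(c), these conditions refer only to $\cA$ and $\cU$. They are preserved under the composition $(\rho_\la\sigma_\la)$.

\begin{Proposition}\label{prop:limit}
A uniform asymptotic morphism determines a unique morphism $\rho_0=\Lim(\rho_\la)$ of $\cA_0$, its \emph{scaling limit}, such that
\begin{equation}\label{eq:limit}
\pb(\ur(A))=\rho_0(\pb(A)),\qquad A\in\Ab_\loc .
\end{equation}
It is properly supported and locally normal, and $\Lim(\rho_\la\sigma_\la)=\Lim(\rho_\la)\Lim(\sigma_\la)$.
\end{Proposition}

\begin{proof}
By Theorem~\ref{thm:lift} and (i)--(iii), formula~\eqref{eq:limit} defines a $*$-homomorphism of $\cA_{0,\loc}$ into itself. It is contractive on each $\cA_0(O)$, so it extends to $\cA_0$. Only normality remains to be proved.

If it fails on $\cA_0(O)$, there are $\eps>0$ and contractions $X_n\in\cA_0(O)$ with $\sn{X_n}<1/n$ and $\sn{\rho_0(X_n)}>\eps$. Take contractive lifts $A^n\in\Ab(O)$ and apply Lemma~\ref{lem:diag} to
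\[
S_n=\{\la:\sn{A^n_\la}<1/n,\ \sn{\rho_\la(A^n_\la)}>\eps\}.
\]
The function $B_\la=A^{n(\la)}_\la$ is a lift of $0$, while $\ulim\sn{\rho_\la(B_\la)}\ge\eps$. This contradicts~\eqref{eq:limit}.
\end{proof}

Conversely, a family satisfying (i) and~\eqref{eq:limit} for some morphism $\rho_0$ clearly satisfies (ii) and (iii).

We call $T\in\Ab$ an \emph{intertwiner} from $(\rho_\la)$ to $(\sigma_\la)$ if $T\ur(A)\approx\underline\sigma(A)T$ for all $A\in\Ab_\loc$. Two uniform asymptotic morphisms are \emph{equivalent} if they have an intertwiner with $T^*T\approx TT^*\approx1$. By~\eqref{eq:limit} and Theorem~\ref{thm:lift}, $\pb$ maps the intertwiners, modulo $\approx$, bijectively onto the intertwiners of the scaling limits.

\begin{Theorem}\label{thm:sep}
If $\cH_0$ is separable, every locally normal, properly supported morphism $\rho_0$ of $\cA_0$ is the scaling limit of a uniform asymptotic morphism. Hence $\Lim$ induces a bijection, compatible with composition, between equivalence classes of uniform asymptotic morphisms and unitary equivalence classes of such morphisms.
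\end{Theorem}

\begin{proof}
We first treat one region. Let $O\Subset\hat O$ and $\rho_0(\cA_0(\hat O))\subset\cA_0(\tilde O)$. Choose a sequence $(X_j)$ which is $\sn\cdot$-dense in the unit ball of $\cA_0(\hat O)$, and contractive lifts $D^j\in\Ab(\hat O)$ of $X_j$ and $G^j\in\Ab(\tilde O)$ of $\rho_0(X_j)$. Let $S_n\in\cU$ be the set on which, for all $i,j\le n$, the numbers $\sn{D^i_\la-D^j_\la}$ and $\sn{G^i_\la-G^j_\la}$ are within $1/n$ of their limits. Take $n(\la)$ from Lemma~\ref{lem:diag}. For $B\in\cA$ define
\[
\rho^O_\la(B)=G^j_\la,\qquad\text{where $j\le n(\la)$ is the first index minimizing }\sn{B-D^j_\la}.
\]

Let $A\in\Ab(O)$ be a contraction, $X=\pb(A)$ and $\eps>0$. By normality there is $\delta<\eps$ such that $\sn{Y-Z}<3\delta$ implies $\sn{\rho_0(Y)-\rho_0(Z)}<\eps$ on the unit ball of $\cA_0(\hat O)$. Pick $i$ with $\sn{X-X_i}<\delta$. For almost all $\la$ we have $n(\la)>\max\{i,1/\delta\}$ and $\sn{A_\la-D^i_\la}<\delta$. The index $j$ chosen for $A_\la$ then satisfies, in turn,
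\[
\sn{D^j_\la-D^i_\la}<2\delta,\qquad\sn{X_j-X_i}<3\delta,\qquad\sn{G^j_\la-G^i_\la}<2\eps .
\]
So $\ulim\sn{\rho^O_\la(A_\la)-G^i_\la}\le2\eps$, while $\sn{\rho_0(X_i)-\rho_0(X)}<\eps$. By~\eqref{eq:R}, $\la\mapsto\rho^O_\la(A_\la)$ is a lift of $\rho_0(X)$ in $\Ab(\tilde O)$.

Now take increasing double cones $O_k$ exhausting $\bR^d$, with the $\tilde O_k$ increasing as well. For $B\in\cA_\loc$, let $k$ be minimal with $B\in\cA(\la O_k)$, let $r=\lfloor\|B\|\rfloor+1$, and put $\rho_\la(B)=r\rho^{O_k}_\la(B/r)$. Put $\rho_\la(B)=0$ for the remaining $B$. If $A\in\Ab(O_m)$, then $\ur(A)\in\uBB(\tilde O_m)$. The pair $(k,r)$ attached to $A_\la$ takes finitely many values, so it is constant on some $S\in\cU$. The first part, applied to $1_SA/r\in\Ab(O_k)$, gives (i) and~\eqref{eq:limit}.
\end{proof}

\begin{Remark}
A representation of a $\sigma$-finite, properly infinite von Neumann algebra on a separable Hilbert space is normal~\cite[Thm.~V.5.1]{Ta}. So local normality is automatic in Theorem~\ref{thm:sep} if the $\cA_0(O)$ are properly infinite.
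\end{Remark}

If $(\rho_\la)$ is exact, then $\ur$ is contractive. It is therefore a morphism of $\Ab$, and~\eqref{eq:limit} holds on all of $\Ab$. Let $\cE$ be the category of exact uniform asymptotic morphisms, whose arrows are the intertwiners modulo $\approx$. Define
\[
(\rho_\la)\otimes(\sigma_\la)=(\rho_\la\sigma_\la),\qquad(T\otimes S)_\la=T_\la\rho_\la(S_\la),
\]
where $(\rho_\la)$ is the source of $T$. Since $\pb(T\otimes S)=\pb(T)\rho_0(\pb(S))$, the above discussion proves the following.

\begin{Proposition}\label{prop:functor}
$\cE$ is a strict tensor C*-category. The map $\Lim$, acting by $\pb$ on arrows, is a fully faithful strict tensor $*$-functor from $\cE$ into the category of endomorphisms of $\cA_0$.
\end{Proposition}

\section{Superselection sectors as limits of inner automorphisms}\label{sec:sectors}

We now show that the range of this functor contains the superselection sectors.

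\begin{Definition}
A morphism $\rho_0$ of $\cA_0$ has a \emph{local transfer chain} if there are double cones $D_n$ and unitaries $V_n\in\cA_0(D_n)$ such that each double cone is spacelike to all but finitely many $D_n$, and
\[
\rho_0(X)=\lim_n\Ad(V_1\cdots V_n)(X),\qquad X\in\cA_0 .
\]
\end{Definition}

For local $X$ the sequence on the right is eventually constant. Recall that $\rho_0$ is a \emph{DHR morphism} if it is localized in some $O$, i.e.\ trivial on the algebra $\cA_0(O')$ of the spacelike complement, and is unitarily equivalent to a morphism localized in any given translate of $O$. We use Haag duality only in the weak form
\begin{equation}\label{eq:duality}
\cA_0(O')'\subset\cA_0(\hat O)\qquad\text{whenever }O\Subset\hat O .
\end{equation}
The following lemma is the usual transport of a charge to infinity~\cite{DHR}.

\begin{Lemma}\label{lem:chain}
If~\eqref{eq:duality} holds, every DHR morphism $\rho_0$ has a local transfer chain.
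\end{Lemma}

\begin{proof}
Fix a spacelike vector $e$. Let $\sigma_0=\rho_0$, and let $\sigma_n$ be an equivalent morphism localized in $O+ne$, with $\sigma_{n-1}=\Ad V_n\circ\sigma_n$. If $D$ is a double cone containing $O$ and $O-e$, then $V_n$ commutes with $\cA_0((D+ne)')$. So $V_n\in\cA_0(\hat D+ne)$ for a fixed $\hat D\Supset D$. Finally, $\rho_0=\Ad(V_1\cdots V_n)\circ\sigma_n$, and $\sigma_n(X)=X$ for local $X$ and large $n$.
\end{proof}

\begin{Theorem}\label{thm:inner}
For any net and any scaling limit state, a morphism $\rho_0$ with a local transfer chain is the scaling limit of an inner uniform asymptotic morphism $(\Ad U_\la)$. If $\cH_0$ is separable, $\la\mapsto U_\la$ can be chosen norm continuous on $\bR_+$.
\end{Theorem}

\begin{proof}
Write $V_n=e^{iH_n}$ with $H_n=H_n^*\in\cA_0(D_n)$. Choose $\hat D_n\Supset D_n$ within Euclidean distance $1$ of $D_n$. Each double cone is still spacelike to all but finitely many $\hat D_n$. By Theorem~\ref{thm:lift}, after taking the real part, $H_n$ has a self-adjoint lift $H^n\in\Ab(\hat D_n)$. If $\cH_0$ is separable we take it norm continuous, by Theorem~\ref{thm:cont}.

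Let $g:\bR_+\to[0,1]$ be continuous, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. For any sequence $\la_n\searrow0$ put
\[
V^n_\la=\exp\big(ig(\la/\la_n)H^n_\la\big),\qquad U_\la=V^1_\la V^2_\la V^3_\la\cdots .
\]
Each $V^n\in\Ab(\hat D_n)$ is a unitary lift of $V_n$. The product is finite, locally uniformly in $\la$. Thus $U_\la$ is a unitary in $\cA_\loc$, and it is norm continuous in $\la$ if the $H^n$ are.

Given $O\Subset\hat O$, choose $m$ such that $\hat D_n$ is spacelike to $\hat O$ for all $n>m$. For $A\in\Ab(O)$, locality of $\cA$ gives the exact equality
\[
U_\la A_\la U_\la^*=\Ad(V^1_\la\cdots V^m_\la)(A_\la),\qquad\la>0 .
\]
The right hand side defines an element of $\Ab(\tilde O)$, for any $\tilde O$ containing $O,\hat D_1,\dots,\hat D_m$. Its image under $\pb$ is $\Ad(V_1\cdots V_m)(\pb(A))$. This equals $\rho_0(\pb(A))$, because $\pb(A)\in\cA_0(\hat O)$.
\end{proof}

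An asymptotic morphism of Connes and Higson is a family of maps which is pointwise bounded and norm continuous in $\la$, and asymptotically a $*$-homomorphism in norm. A norm continuous path of inner automorphisms has all these properties.

We say that $(\rho_\la)\in\cE$ is \emph{localized} in $O$ if $\ur(\uA)\approx\uA$ for all $\uA\in\uAA(O_1)$, $O_1\subset O'$. By local normality this means that $\Lim(\rho_\la)$ is localized in $O$. Let $\cE_{\rm DHR}$ be the full subcategory of inner objects which are localized in some $O$ and are equivalent to an inner object localized in any given translate of $O$.

\begin{Corollary}\label{cor:DHR}
If~\eqref{eq:duality} holds, $\Lim$ is an equivalence of tensor C*-categories from $\cE_{\rm DHR}$ to the category of DHR morphisms of $\cA_0$, and it is surjective on objects. If $\cH_0$ is separable, the same is true for the subcategory of norm continuous paths.
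\end{Corollary}

\begin{proof}
Limits of objects of $\cE_{\rm DHR}$ are DHR morphisms. By Lemma~\ref{lem:chain} and Theorem~\ref{thm:inner}, a DHR morphism and all its transported versions are limits of inner objects, which are equivalent to each other by Proposition~\ref{prop:functor}. The same proposition gives the remaining assertions.
\end{proof}

The statistics is computed at finite scales too. If $T$ lifts a unitary transporting $\rho_0$ to a region spacelike to that of $\sigma_0$, then $\la\mapsto\sigma_\la(T_\la^*)T_\la$ is a lift of the statistics operator.

\begin{Remark}
(i) If $\cA$ has an asymptotic isomorphism $(\phi_\la)$ and $(\rho_\la)\in\cE$, then $(\rho_\la\phi_\la)$ is tame and $\Psi((\rho_\la\phi_\la),(\phi_\la))=\Lim(\rho_\la)$, by~\eqref{eq:limit}. This extends~\cite[Thm.~7.2]{CM} from preserved sectors to all DHR sectors. The difference is that $\rho_\la$ is now localized in $\la\bigcup_n\hat D_n$, and only asymptotically in $\la O$.

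(ii) The confined charges of the Schwinger model are defined in~\cite[Sec.~2]{CM2} by a local transfer chain of Weyl operators, and their finite scale versions also appear there. Theorem~\ref{thm:inner} therefore applies to them on the full net, although no asymptotic isomorphism exists.
\end{Remark}

Under wedge duality alone one still obtains the sectors, including those localized in spacelike cones, as representations. Put $\cA_0(W)=\pi_0(\uAA(W))''$.

\begin{Proposition}
Assume $\cA_0(W')'=\cA_0(W)$ for all wedges. Let $\pi$ be a representation of $\cA_0$ such that, for each wedge $W$, there is a unitary $Z$ with $\pi=\Ad Z$ on all $\cA_0(O)$, $O\Subset W'$. Then, after replacing $\pi$ by an equivalent representation, there are unitaries $U_\la\in\cA$ such that
\[
\Pi(UAU^*)|_{\cH_0}=\pi(\pb(A)),\qquad A\in\Ab .
\]
\end{Proposition}

\begin{proof}
Take wedges $W_0\supset W_1\supset\cdots$ such that each $O$ satisfies $O\Subset W_n'$ for large $n$. Let $Z_n$ be corresponding unitaries; we may assume $Z_0=1$. By duality, $Z_{n-1}^*Z_n=e^{iH_n}$ with $H_n=H_n^*\in\cA_0(W_{n-1})$. The proof of Theorem~\ref{thm:lift}, applied to $\uAA(W_{n-1})$, gives a bounded self-adjoint function $H^n$ with values in $\cA$ and with $\Pi(H^n)\Om_0=H_n\Om_0$. It commutes with $\uBB(O)$ for all $O\Subset W'_{n-1}$. By cyclicity of $\Om_0$ for $\uAA(W'_{n-1})$, $\Pi(H^n)$ restricts to $H_n$ on $\cH_0$.

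Define $U_\la$ as in Theorem~\ref{thm:inner}. For $A\in\Ab_\loc$ and large $m$, the same computation gives $\Pi(UAU^*)|_{\cH_0}=Z_m\pb(A)Z_m^*=\pi(\pb(A))$. The general case follows by norm continuity.
\end{proof}

\section{The case of split scaling limits}\label{sec:split}

A general morphism has no local transfer chain. We can still make the maps of Theorem~\ref{thm:sep} into morphisms, by first constructing completely positive maps which respect localization and then dilating them.

In this section we assume that $\cH$ is separable, that the $\cA(O)$ are type III factors, and that $\cA_0$ is \emph{split}: for $O\Subset\hat O$ there is a type I factor between $\cA_0(O)$ and $\cA_0(\hat O)$. These conditions hold under the hypotheses of~\cite[Thm.~3.1]{CM}. The type I factors have a separating vector, hence separable preduals, so $\cH_0$ is separable. We abbreviate ``unital completely positive'' to ucp.

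\begin{Lemma}\label{lem:dilation}
Let $N_1\subset\dots\subset N_n$ be factors on a separable Hilbert space $\cK$, and $M_1\subset\dots\subset M_n$ type III factors on $\cH$. Let $\Phi_k:B(\cK)\to M_k$ be normal ucp maps with $\Phi_{k+1}=\Phi_k$ on $N_k$, and let $W\in M_1$ be a non-unitary isometry. Then there is a normal morphism $\theta:B(\cK)\to M_n$ such that $W^*\theta(\cdot)W=\Phi_n$ and $\theta(N_k)\subset M_k$ for all $k$.
\end{Lemma}

\begin{proof}
We use repeatedly that any two nonzero normal representations of a type III factor on separable Hilbert spaces are unitarily equivalent. We construct inductively normal morphisms $\theta_k:B(\cK)\to M_k$ such that $W^*\theta_k(\cdot)W=\Phi_k$, the set $\theta_k(B(\cK))W\cH$ is not total, and $\theta_k=\theta_{k-1}$ on $N_{k-1}$. Here $N_0=\mathbb C1$ and $\theta_0$ is the unit map. Then $\theta=\theta_n$ is as required.

Put $M=M_k$ and $N=N_{k-1}$. The minimal Stinespring space of $\Phi_k$ is a separable completion of $B(\cK)\odot\cH$, and $M'$ acts normally on it through the second factor. The sum of two copies of it is isomorphic to $\cH$ as an $M'$-module. Placing the Stinespring isometry in the first copy, we obtain a normal morphism $\theta':B(\cK)\to M$ and an isometry $W'\in M$ such that $W'^*\theta'(\cdot)W'=\Phi_k$ and $\theta'(B(\cK))W'\cH$ is not total.

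Both $\theta_{k-1}(N)$ and $\theta'(N)$ lie in type I subfactors of $M$. Hence $x\otimes y\mapsto\theta_{k-1}(x)y$ and $x\otimes y\mapsto\theta'(x)y$ extend to normal representations of the type III factor $N\bar\otimes M'$. Since both dilate $\Phi_k|_N$, the formula
\[
\theta'(x)W'\xi\longmapsto\theta_{k-1}(x)W\xi,\qquad x\in N,\ \xi\in\cH,
\]
defines a unitary equivalence between two subrepresentations. The complementary subrepresentations are both nonzero, hence equivalent as well. We obtain a unitary $u$ commuting with $M'$, so $u\in M$, with $uW'=W$ and $\Ad u\circ\theta'=\theta_{k-1}$ on $N$. Put $\theta_k=\Ad u\circ\theta'$.
\end{proof}

\begin{Theorem}\label{thm:split}
Every properly supported morphism $\rho_0$ of $\cA_0$ is the scaling limit of an exact uniform asymptotic morphism, which can be chosen inner if $\cA$ is split too. Hence $\Lim$ is an equivalence of tensor C*-categories from $\cE$ onto the category of all properly supported morphisms of $\cA_0$.
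\end{Theorem}

\begin{proof}
Choose double cones $O_k\Subset\hat O_k\Subset O_{k+1}$ exhausting $\bR^d$, and type I factors $L_k$ with $\cA_0(\hat O_k)\subset L_k\subset\cA_0(O_{k+1})$. By Lemma~\ref{lem:E}, $E(\uBB(O_k))\subset L_k$. By~\cite[Thm.~V.5.1]{Ta}, $\rho_0$ is normal on $L_k$. Choose increasing double cones $\tilde O_k\supset O_{k+1}$ with $\rho_0(L_k)\subset\cA_0(\tilde O_k)$, and put
\[
N_{k,\la}=\cA(\la O_k),\qquad M_{k,\la}=\cA(\la\tilde O_k).
\]
Let $(\xi_i)$ be dense in $\cH_0$, and put $g_i=\langle\xi_i,\rho_0(\cdot)\Om_0\rangle$. In Steps 1--4 the integer $n$ is fixed.

\smallskip
\emph{Step 1: reduction to matrices.} Write $\cH_0=K_1\otimes\dots\otimes K_n\otimes K$ with $L_k=B(K_1\otimes\dots\otimes K_k)\otimes1$ for $k\le n$. Choose nonzero finite rank projections $p_k$ on $K_k$, with $p_k=1$ if $\dim K_k<\infty$. Choose unital matrix subalgebras $F_k\subset B(K_k)$ which leave $p_kK_k$ invariant and act irreducibly on it. Put $F^k=F_1\otimes\dots\otimes F_k\subset L_k$ and $F=F^n$.

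Fix a unit vector $\zeta\in K$. Restriction identifies $F$ with the algebra of all operators on $\cK_n=p_1K_1\otimes\dots\otimes p_nK_n\otimes\zeta$. Compression to $\cK_n$ thus defines a normal ucp map $c_n:B(\cH_0)\to F$ with $c_n(L_k)\subset F^k$. For $X\in L_n$ we have $pc_n(X)p=pXp$, where $p=p_1\otimes\dots\otimes p_n\otimes1$. The $g_i$ are normal on $L_n$, so we can take the $p_k$ so large that
\begin{equation}\label{eq:cn}
|g_i(c_n(X))-g_i(X)|\le2^{-n}\|X\|,\qquad X\in L_n,\ i\le n .
\end{equation}

\emph{Step 2: local ucp maps into $F$.} Represent an orthonormal basis of $\cK_n\subset\hat\cH$ by vector functions which are orthonormal for each $\la$. Compression gives normal ucp maps $\Theta_\la:B(\cH)\to F$ with $\ulim\Theta_\la(B_\la)=c_n(E(B))$ for every bounded function $B$. We correct them so that they map $N_{k,\la}$ into $F^k$.

Let $Q_k:F\to F^k$ be the trace preserving conditional expectation, and $\Delta_k=Q_{k+1}-Q_k$ for $1\le k<n$. For every $B\in\uBB(O_k)$ we have $c_n(E(B))\in F^k$, hence $\ulim\Delta_k\Theta_\la(B_\la)=0$. Choosing $B_\la$ nearly norming shows that
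\[
\ulim\|\Delta_k\Theta_\la|_{N_{k,\la}}\|=0 .
\]
Choose a basis of each space $\Delta_kF$ consisting of self-adjoint contractions, and list all these elements as $u_a\in\Delta_{k(a)}F$. On $N_{k(a),\la}$, the coefficient of $u_a$ in $\Delta_{k(a)}\Theta_\la$ is a hermitian normal functional. Extend it to a hermitian normal functional $\delta_{a,\la}$ on $B(\cH)$, with $\ulim\|\delta_{a,\la}\|=0$. Note that $\delta_{a,\la}(1)=0$. Using the Jordan decompositions, define
\[
\Theta'_\la=\frac{\Theta_\la+\sum_a\big(\delta^+_{a,\la}(\cdot)(1-u_a)+\delta^-_{a,\la}(\cdot)(1+u_a)\big)}{1+\sum_a\|\delta_{a,\la}\|}.
\]
This map is normal and ucp, and $\ulim\|\Theta'_\la-\Theta_\la\|=0$. The added term equals $-\sum_a\delta_{a,\la}(\cdot)u_a$ plus a scalar valued map, so $\Delta_k\Theta'_\la$ vanishes on $N_{k,\la}$ for every $k<n$. Since the $N_{k,\la}$ increase, it follows that $\Theta'_\la(N_{k,\la})\subset F^k$ for $k\le n$.

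\smallskip
\emph{Step 3: a local ucp lift of $\rho_0|_F$.} Let $e^k_{ab}$ be matrix units of $F_k$. The row $(\rho_0(e^k_{a1}))_a$ is a contraction. By Theorem~\ref{thm:lift}, and since quotient maps of C*-algebras lift contractions to contractions, it lifts to a row $(R^k_a)_a$ in $\Ab(\tilde O_k)$ with $\sum_aR^k_aR^{k*}_a\le1$. Put $D^k=(1-\sum_aR^k_aR_a^{k*})^{1/2}$, so that $D^k\approx0$. The formula
\[
\Gamma_k(e^k_{ab}\otimes Y)=R^k_aYR^{k*}_b+\delta_{a1}\delta_{b1}D^kYD^k
\]
defines a ucp map $F_k\otimes\Ab\to\Ab$. Hence
\[
\Lambda(x_1\otimes\dots\otimes x_n)=\Gamma_1\big(x_1\otimes\Gamma_2(x_2\otimes\cdots\Gamma_n(x_n\otimes1)\cdots)\big)
\]
defines a ucp map $F\to\Ab$. The $\Gamma_k$ are unital, so $\Lambda(F^k)\subset\Ab(\tilde O_k)$. The algebras $\rho_0(F_k)$ commute with each other, so $\pb\Lambda=\rho_0|_F$. We write $\Lambda_\la(x)=\Lambda(x)_\la$.

\smallskip
\emph{Step 4: dilation.} In the type III factor $M_{1,\la}$ choose a projection $e\neq0$ with $\|e\Om\|\le\la$, and a partial isometry $v$ with $v^*v=e$ and $vv^*\lneq e$. Then $W_\la=1-e+v$ is a non-unitary isometry and $\sn{W_\la-1}\le4\la$. Thus $W$ is a lift of $1$, and $\Pi(W)$ is the identity on $\cH_0$.

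By Steps 2 and 3, Lemma~\ref{lem:dilation} applies to $\Phi_k=\Lambda_\la Q_k\Theta'_\la$. It gives normal morphisms $\theta^n_\la:B(\cH)\to M_{n,\la}$ with $W_\la^*\theta^n_\la(\cdot)W_\la=\Lambda_\la\Theta'_\la$ and
\begin{equation}\label{eq:thetaloc}
\theta^n_\la(N_{k,\la})\subset M_{k,\la}\qquad\text{for all }k .
\end{equation}
For $k>n$ the inclusion is automatic. Since $\Theta'_\la(B_\la)\to c_n(E(B))$ in the finite dimensional algebra $F$, we obtain for every bounded function $B$
\begin{equation}\label{eq:Etheta}
E(\underline\theta^n(B))=E\big(W^*\underline\theta^n(B)W\big)=\rho_0\big(c_n(E(B))\big).
\end{equation}

\emph{Step 5: the diagonal family.} Let $\xi_{i,\la}$ represent $\xi_i$, and put $f^n_{i,\la}=\langle\xi_{i,\la},\theta^n_\la(\cdot)\Om\rangle$. By~\eqref{eq:cn} and~\eqref{eq:Etheta}, for every contraction $B\in\uBB(O_n)$,
\[
|\ulim f^n_{i,\la}(B_\la)-g_i(E(B))|\le2^{-n},\qquad i\le n .
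\]
Choosing $B_\la$ nearly norming again, we see that the sets
\[
S_n=\big\{\la:\|(f^{n+1}_{i,\la}-f^n_{i,\la})|_{N_{n,\la}}\|<2^{1-n}\text{ for all }i\le n\big\}
\]
belong to $\cU$. With $n(\la)$ from Lemma~\ref{lem:diag}, let $\rho_\la$ be the restriction of $\theta^{n(\la)}_\la$ to $\cA$. By~\eqref{eq:thetaloc}, $\ur(\uBB(O_k))\subset\uBB(\tilde O_k)$.

For a contraction $B\in\uBB(O_k)$ and $m\ge\max\{i,k\}$, telescoping gives $\ulim|f^{n(\la)}_{i,\la}(B_\la)-f^m_{i,\la}(B_\la)|\le2^{2-m}$. Letting $m\to\infty$ and using the density of the $\xi_i$, we get
\[
P\,\Pi(\ur(B))\Om_0=\rho_0(E(B))\Om_0,\qquad B\in\uBB_\loc .
\]
Now let $A\in\Ab(O_k)$ and $X=\pb(A)$. The last formula for $B=A^*A$ gives $\|\Pi(\ur(A))\Om_0\|=\|\rho_0(X)\Om_0\|$. Together with the formula for $B=A$, this forces $\Pi(\ur(A))\Om_0=\rho_0(X)\Om_0$. The same holds for $A^*$. By~\eqref{eq:R}, $(\rho_\la)$ is an exact uniform asymptotic morphism with limit $\rho_0$.

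\smallskip
Finally, suppose that $\cA$ is split, and put $n=n(\la)$. There is a type I factor $N$ with $N_{n,\la}\subset N\subset M_{n,\la}$. Two normal unital embeddings of $N$ into the type III factor $M_{n,\la}$ are unitarily conjugate, so $\rho_\la=\Ad U_\la$ on $N$ for a unitary $U_\la\in M_{n,\la}$. Then $\Ad U_\la$ maps $N_{k,\la}$ into $M_{k,\la}$: for $k\le n$ because it agrees there with $\rho_\la$, and for $k>n$ because $U_\la\in M_{k,\la}$. On any $A\in\Ab_\loc$ the two families agree for almost all $\la$, so they have the same limit. The statement about categories follows from Propositions~\ref{prop:limit} and~\ref{prop:functor}.
\end{proof}

The same construction makes the pairs of Section~\ref{sec:pairs} exact.

\begin{Corollary}
There is a morphism $\ell:\cA_0\to\Ab$ with $\pb\ell=\mathrm{id}$ and $\ell(\cA_{0,\loc})\subset\Ab_\loc$. Consequently, if condition (a) of Theorem~\ref{thm:pairs} holds, both members of each pair can be chosen to be families of morphisms of $\cA$, mapping each $\cA(O)$ into $\cA(\la\tilde O)$ for some $\tilde O$ independent of $\la$.
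\end{Corollary}

\begin{proof}
Repeat the proof for $\rho_0=\mathrm{id}$, replacing $B(\cH)$, $N_{k,\la}$ and $\Theta'_\la$ by $B(\cH_0)$, $L_k$ and $c_n$. For bounded functions $B$ with values in $L_k$, replace $E(B)$ by the weak limit along $\cU$. Step 2 is then not needed. We obtain morphisms $\ell_\la:B(\cH_0)\to\cA$ with $\ell_\la(L_k)\subset M_{k,\la}$, such that $\la\mapsto\ell_\la(X)$ is a lift of $X$ for every $X\in\bigcup_kL_k=\cA_{0,\loc}$. This defines $\ell$ by continuity. Now take $s=\ell$ in the proof of Theorem~\ref{thm:pairs}.
\end{proof}

\section{A morphism which is not a scaling limit}\label{sec:example}

It is natural to ask whether Theorem~\ref{thm:sep} holds for every scaling limit, as Theorems~\ref{thm:lift} and~\ref{thm:inner} do. The answer is negative already for free fields. Let $d=4$, and let $\cA$ be generated, on their separable Fock space, by the Weyl operators of independent real scalar free fields $\varphi_j$ of masses $j=1,2,3,\dots$.

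\begin{Theorem}\label{thm:example}
For every scaling limit state of this net there is an automorphism $\gamma$ of $\cA_0$, preserving each $\cA_0(O)$ and the vacuum, which is not the scaling limit of any uniform asymptotic morphism. Moreover, $\cH_0$ is not separable, and there is no properly supported isomorphism $\cA\to\cA_0$.
\end{Theorem}

\begin{proof}
Let $\mathsf n_j$ be the number operator of $\varphi_j$ and $\Gamma_j=(-1)^{\mathsf n_j}$. The Hamiltonian satisfies $H\ge\sum_jj\,\mathsf n_j$. Put $j(k,\la)=\lceil1/\la\rceil+k$ for $k\in\bN$. The function $\la\mapsto\Gamma_{j(k,\la)}$ normalizes each $\uAA(O)$ and fixes $\Om$. It therefore induces a self-adjoint unitary $G_k$ on $\cH_0$ which normalizes each $\cA_0(O)$ and fixes $\Om_0$. The projections $q_k=(1-G_k)/2$ commute.

Since $j(k,\la)\ge1/\la$, we have
\[
\sum_k\tfrac12(1-\Gamma_{j(k,\la)})\le\sum_k\mathsf n_{j(k,\la)}\le\la H .
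\]
For $\uA\in\uAA_\loc$ we also have $\|\la H(\ua_{h_\nu}\uA)_\la\Om\|\le\|\partial_0h_\nu\|_1\|\uA\|$. Hence $\sum_k\|q_k\xi\|^2<\infty$ for the dense set of vectors $\xi=\pi_0(\ua_{h_\nu}\uA)\Om_0$. Now
\[
\|(G_{l+1}\cdots G_m-1)\xi\|^2\le4\sum_{k>l}\|q_k\xi\|^2,
\]
so $G_1\cdots G_m$ converges strongly to a self-adjoint unitary $G$. The automorphism $\gamma=\Ad G$ preserves each $\cA_0(O)$ and the vacuum.

Choose a nonzero $f\ge0$ in $C_c^\infty(O)$, with support so small that $\hat f(m,\mathbf 0)\ne0$ for $1\le m\le3$, and put $f_\la(x)=\la^{-3}f(x/\la)$. For a function $k:\bR_+\to\bN$ with $k(\la)\le1/\la$ for almost all $\la$, set
\[
B^k_\la=\sin\varphi_{j(k(\la),\la)}(f_\la)\in\cA(\la O).
\]
Rescaling turns $\varphi_j(f_\la)$ and $\mathcal T(\la x)$ into the field $\varphi^{(m)}(f)$ and the translations by $x$ for the mass $m=\la j$. For almost all $\la$ this mass lies in $[1,3]$. Uniformly on this interval, $\|\varphi^{(m)}(f)\Om\|$ is bounded above and away from zero, and $\|\varphi^{(m)}(f(\cdot-x)-f)\Om\|\to0$ as $x\to0$. Lemma~\ref{lem:E}(c) gives $B^k\in\Ab(O)$. Furthermore $X^k=\pb(B^k)\ne0$, because
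\[
\|\sin\varphi^{(m)}(f)\,\Om\|^2=\tfrac12\big(1-e^{-2\|\varphi^{(m)}(f)\Om\|^2}\big).
\]
We have $G_lX^kG_l=-X^k$ if $k(\la)=l$ for almost all $\la$, and $G_lX^kG_l=X^k$ otherwise. Therefore
\begin{equation}\label{eq:gamma}
\gamma(X^k)=-X^k\ \text{ if $k$ is constant},\qquad\gamma(X^k)=X^k\ \text{ if }\ulim k(\la)=\infty .
\end{equation}

Suppose that $\gamma=\Lim(\rho_\la)$. By the first relation, for each constant $k$ the set
\[
S_k=\{\la:\|(\rho_\la(B^k_\la)+B^k_\la)\Om\|<1/k\}
\]
belongs to $\cU$. The function $n(\la)$ of Lemma~\ref{lem:diag} then satisfies $\ur(B^n)\approx-B^n$. Hence $\gamma(X^n)=-X^n$, which contradicts the second relation in~\eqref{eq:gamma}. The remaining assertions follow from Theorem~\ref{thm:sep} and Proposition~\ref{prop:isosep}.
\end{proof}

\section{Summary and outlook}

Convergence of the scaling limit plays no role in the correspondence of~\cite{CM}, and the isomorphism between $\cA$ and $\cA_0$ can be avoided by acting on scale dependent observables. The DHR sectors of a Haag dual scaling limit, with their tensor product and statistics, are then described by families of inner automorphisms of $\cA$. All locally normal, properly supported morphisms are obtained when $\cH_0$ is separable, but not in general.

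Some questions remain open. The maps constructed in Theorem~\ref{thm:sep} are not linear, and we do not know whether separability alone allows one to take them exact. We have not proved continuity in $\la$ for the families of Theorem~\ref{thm:split}. Finally, confined and preserved sectors are both limits of inner automorphisms, so our results give no criterion for confinement. The charge of a sector is carried by the way in which $\Ad U_\la$ acts on the shrinking local algebras, and a criterion would have to be formulated in those terms.

\end{document}
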